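\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathrm{t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Scaling Limits via Liouville's Theorem]
{Scaling Limits of Jacobi Matrices via Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a short proof of Breuer's theorem that bulk universality of the
Christoffel-Darboux kernel at a point is equivalent to convergence of the
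rescaled transfer matrices to the solution of a constant canonical system.
Earlier proofs rely either on asymptotics of the second kind kernel or on de
Branges' uniqueness theorem. We need neither: every scaling limit produces a
bounded entire function, and Liouville's theorem identifies the limit. We also
prove the accompanying compactness theorem.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of orthogonal polynomials near a point $x_0$ can be studied through a
reproducing kernel or through the recurrence that the polynomials satisfy.
Breuer \cite{Breuer} showed that, on the scale $1/n$, sine kernel asymptotics
for the first amount to a constant coefficient limit for the second. The aim of
this paper is to prove this by elementary complex analysis.

Let $\mu$ be a probability measure on $\bbR$ whose support is compact and
infinite, and let $w$ be the density of its absolutely continuous part. Its
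orthonormal polynomials obey
\begin{equation}\label{eq:Recurrence}
xp_\ell(x)=a_{\ell+1}p_{\ell+1}(x)+b_{\ell+1}p_\ell(x)+a_\ell p_{\ell-1}(x),
\qquad p_{-1}=0,\quad p_0=1,
\end{equation}
where the bounded sequences $a_\ell>0$ and $b_\ell\in\bbR$ are the entries of
the Jacobi matrix of $\mu$. The Christoffel-Darboux (CD) kernel and the
Stieltjes transform of $\mu$ are
\[
K_n(x,y)=\sum_{\ell=0}^{n-1}p_\ell(x)p_\ell(y),\qquad
F(z)=\int\frac{\dd\mu(t)}{t-z}\quad(z\in\bbC^+).
\]
By bulk universality at $x_0$ we mean that, for some $\rho>0$,
\begin{equation}\label{eq:Bulk}
\lim_{n\to\infty}\frac1nK_n\Big(x_0+\frac an,x_0+\frac bn\Big)
=\frac{\sin(\pi\rho(b-a))}{\pi w(x_0)(b-a)}
\end{equation}
uniformly for $a,b$ in compact subsets of $\bbC$. See
\cite{als,lubinsky2,lubinsky1} for classes of measures with this property and
for its role in random matrix theory.

We know of two proofs of Breuer's equivalence. The original one takes from
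Breuer, Last and Simon \cite{bls} the asymptotics of the second kind and mixed
kernels, obtained there from \eqref{eq:Bulk} by estimating singular integrals.
It then passes from a difference equation to a differential equation by an
approximation scheme adapted from \cite{KVV}.

The second proof is due to Eichinger, Luki\'c and Simanek \cite{ELS}, and is the
work closest to ours. They discovered that the existence of $F(x_0+i0)$ already
forces the transfer matrices to converge on a suitable scale $\tau_n$, and they
pointed out that Breuer's equivalence follows. Their argument uses the
homeomorphism between trace normalized canonical systems and Herglotz functions,
which rests on de Branges' uniqueness theorem \cite{debranges,RemlingBook}. For
later developments, see \cite{ELW,ELY}.

We keep the scale $\tau_n$ of \cite{ELS}, and their idea that $F$ becomes
constant under rescaling, but we use no inverse spectral theory. The observation
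that replaces it is that a limit of rescaled transfer matrices satisfies the
same inequality in both half planes. In the lower one this comes from the
recurrence, and in the upper one from Bessel's inequality. Liouville's theorem
then shows that the limit is a matrix exponential. Since the limit is found
directly, no approximation of differential equations is needed either.

Two further ideas are borrowed. Normal families of entire functions were applied
to universality by Lubinsky \cite{lubinsky2} and by Avila, Last and Simon
\cite{als}. Joining functions on the two half planes into one holomorphic
function is a standard device for reflectionless operators \cite{HMR,RZ}. The
theorems below are known, and what we contribute is the proof in Section 3.

Section 2 sets up the notation and states the theorems. Section 3 contains the
main argument, and Section 4 deduces Breuer's two theorems. The example in
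Section 5 checks a sign. The appendix identifies the limiting kernel with that
of a de Branges space.

\section{Statement of Main Results}

Fix $x_0\in\bbR$. The second kind polynomials
\begin{equation}\label{eq:SecondKind}
q_\ell(x)=\int\frac{p_\ell(x)-p_\ell(t)}{x-t}\,\dd\mu(t)
\end{equation}
also satisfy the recurrence in \eqref{eq:Recurrence}, with $q_0=0$ and the
conventions $q_{-1}=-1$, $a_0=1$. Thus the transfer matrices are $T_0=\Id$ and
\[
T_\ell(x)=S_\ell(x)\cdots S_1(x)=
\begin{pmatrix}p_\ell(x)&-q_\ell(x)\\
a_\ell p_{\ell-1}(x)&-a_\ell q_{\ell-1}(x)\end{pmatrix},
\quad
S_\ell(x)=\begin{pmatrix}\frac{x-b_\ell}{a_\ell}&-\frac1{a_\ell}\\
a_\ell&0\end{pmatrix}.
\]
They have determinant $1$. As in \cite{Breuer}, we study
\[
Q_\ell(z)=T_\ell(x_0)^{-1}T_\ell(x_0+z).
\]
Let $\delta_1,\delta_2$ be the standard basis of $\bbC^2$, and put
\[
\cJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
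v_\ell=\begin{pmatrix}p_\ell(x_0)\\-q_\ell(x_0)\end{pmatrix},\quad
H_\ell=v_\ell v_\ell^{\tp},\quad
\tau_n=\sum_{\ell=0}^{n-1}\|v_\ell\|^2 .
\]
We have $S_{\ell+1}(x_0)^{-1}S_{\ell+1}(x_0+z)=\Id-z\delta_2\delta_1^{\tp}$,
while $\delta_1^{\tp}T_\ell(x_0)=v_\ell^{\tp}$ and
$T_\ell(x_0)^{-1}\delta_2=\cJ v_\ell$. Hence
\begin{equation}\label{eq:Difference}
Q_{\ell+1}(z)=(\Id-z\cJ H_\ell)Q_\ell(z),\qquad Q_0=\Id .
\end{equation}
This is the discrete canonical system
$\cJ(Q_{\ell+1}-Q_\ell)=zH_\ell Q_\ell$ of \cite{Breuer}. Since
$\|\cJ H_\ell\|=\|v_\ell\|^2$, it gives
\begin{equation}\label{eq:Basic}
\|Q_n(z)\|\le e^{\tau_n|z|},\qquad
Q_n'(0)=-\cJ\sum_{\ell=0}^{n-1}H_\ell .
\end{equation}
Its continuous counterpart, for a nonnegative definite $H(t)$ on $[0,1]$, is
\begin{equation}\label{eq:Canonical}
\cJ\widetilde Q_a'(t)=aH(t)\widetilde Q_a(t),\qquad \widetilde Q_a(0)=\Id .
\end{equation}

The first theorem of \cite{Breuer} concerns subsequential limits.

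\begin{theorem}\label{thm:Compactness}
Suppose that $\sup_\ell\big(p_\ell(x_0)^2+q_\ell(x_0)^2\big)<\infty$. Then there
are $n_k\to\infty$ and a bounded measurable matrix function $H$ on $[0,1]$, with
$H(t)\ge0$ a.e., such that $Q_{\lfloor tn_k\rfloor}(a/n_k)$ converges to the
solution $\widetilde Q_a(t)$ of \eqref{eq:Canonical}, uniformly for $t\in[0,1]$
and $a$ in compact sets. Moreover, locally uniformly in $a,b\in\bbC$,
\[
\lim_{k\to\infty}\frac1{n_k}K_{n_k}\Big(x_0+\frac a{n_k},x_0+\frac b{n_k}\Big)
=\frac{\det\big(\widetilde Q_a(1)\delta_1,\widetilde Q_b(1)\delta_1\big)}{a-b}
=:K_H(a,b),
\]
and $K_H(\overline a,b)$ is the reproducing kernel of the de Branges space of
\eqref{eq:Canonical}.
\end{theorem}

The second theorem is stated in \cite{Breuer} for the following points.

\begin{definition}
The point $x_0$ is a \emph{strong Lebesgue point} of $\mu$ if $F(x_0+i0)$ exists
and is finite,
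$\mu(x_0-\varepsilon,x_0+\varepsilon)/(2\varepsilon)\to w(x_0)>0$ as
$\varepsilon\downarrow0$, and $x_0$ is a Lebesgue point of $w$.
\end{definition}

All we need from this definition is that
\begin{equation}\label{eq:Eta}
\eta:=\lim_{\varepsilon\downarrow0}F(x_0+i\varepsilon)
\ \text{ exists in }\bbC,\qquad \Im\eta=\pi w(x_0)>0 .
\end{equation}
The value of $\Im\eta$ is given by Fatou's theorem, that is, by dominated
convergence in
\[
\Im F(x_0+i\varepsilon)=\int_0^\infty
\frac{\mu(x_0-\varepsilon s,x_0+\varepsilon s)}{2\varepsilon s}\,
\frac{4s^2\,\dd s}{(1+s^2)^2}.
\]
Let $\widetilde w$ be the density of the orthogonality measure of
$\{q_\ell\}_{\ell\ge1}$. The Stieltjes transform of that measure is
$-1/F(z)-z+b_1$, so, as in \cite{Breuer,bls}, the value of $\widetilde w$ at
$x_0$ is $\widetilde w(x_0)=w(x_0)/|\eta|^2$.

\begin{theorem}\label{thm:Sine}
Let $x_0$ be a strong Lebesgue point of $\mu$, or just assume \eqref{eq:Eta}.
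For $\rho>0$ set
\begin{equation}\label{eq:H}
H=\begin{pmatrix}
\frac{\rho}{w(x_0)}&\frac{\rho\Re\eta}{w(x_0)}\\[4pt]
\frac{\rho\Re\eta}{w(x_0)}&\frac{\rho}{\widetilde w(x_0)}
\end{pmatrix}
=\frac{\rho}{w(x_0)}\begin{pmatrix}1&\Re\eta\\ \Re\eta&|\eta|^2\end{pmatrix}.
\end{equation}
The following are equivalent:
\begin{itemize}
\item[(i)] The limit \eqref{eq:Bulk} holds uniformly for $a,b$ in compact
subsets of $\bbC$.
\item[(ii)] Uniformly for $t\in[0,1]$ and $a$ in compact subsets of $\bbC$,
$Q_{\lfloor tn\rfloor}(a/n)$ converges to $e^{-ta\cJ H}$, the solution of
\eqref{eq:Canonical} with $H(t)\equiv H$.
\item[(iii)] $K_n(x_0,x_0)/n\to\rho/w(x_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
Breuer's theorem is the equivalence of (i) and (ii). Condition (iii) and the
weaker hypothesis \eqref{eq:Eta} come from \cite{ELS}. No bound on
$p_\ell(x_0)$ or $q_\ell(x_0)$ is assumed.
\end{remark}

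\begin{remark}\label{rem:Sign}
In the arXiv version of \cite{Breuer}, the off-diagonal entries of $H$ are
printed with the opposite sign. For the definitions of $F$, $q_\ell$ and
$Q_\ell$ used both there and here, the correct sign is that of \eqref{eq:H}; see
Section 5.
\end{remark}

We obtain Theorem \ref{thm:Sine} by a change of scale from the next result. Up
to conjugation by $\operatorname{diag}(-1,1)$, it is a case of the convergence
theorem of \cite{ELS}.

\begin{theorem}\label{thm:Limit}
Assume \eqref{eq:Eta}. Then, locally uniformly in $z\in\bbC$,
\[
\lim_{n\to\infty}Q_n(z/\tau_n)=e^{-z\cJ G_\eta},\qquad
G_\eta=\frac1{1+|\eta|^2}
\begin{pmatrix}1&\Re\eta\\ \Re\eta&|\eta|^2\end{pmatrix}.
\]
\end{theorem}

\begin{remark}
The results of \cite{ELS} go further. For instance, they allow real or infinite
$\eta$ and they include a converse. We do not reprove those parts.
\end{remark}

The idea is as follows. By \eqref{eq:Basic}, the functions $Q_n(z/\tau_n)$ form
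a normal family. If $M$ is a limit and $\xi=(\eta,-1)^{\tp}$, we write
$M(z)\xi=\alpha(z)\xi+\beta(z)\overline\xi$ and show that $|\beta|\le|\alpha|$
on all of $\bbC$. So $\beta/\alpha$ is constant, and $M$ is diagonal in the
basis $\xi,\overline\xi$.

\section{Convergence of the Transfer Matrices}

For $u\in\bbC^2$ and $\zeta\in\bbC$, let
\[
W(u)=\Im(\overline{u_1}u_2)=\frac1{2i}\det(\overline u,u),\qquad
\xi_\zeta=\begin{pmatrix}\zeta\\-1\end{pmatrix}.
\]
Then $W(\xi_\zeta)=\Im\zeta$, and real matrices of determinant $1$ preserve $W$.
The first lemma is classical Weyl theory.

\begin{lemma}\label{lem:Weyl}
We have $W(Q_n(z)\xi_\zeta)\ge0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Im z\le0$ and $\zeta\in\bbC^+$;
\item[(b)] $\Im z>0$ and $\zeta=F(x_0+z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=x_0+z$. The definition of $S_\ell$ gives
$W(S_\ell(x)u)=W(u)-|u_1|^2\Im z$. Iterating, and using that $T_n(x_0)$
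preserves $W$, we get
\begin{equation}\label{eq:Green}
W(Q_n(z)u)=W(u)-\Im z\sum_{\ell=0}^{n-1}|u_1p_\ell(x)-u_2q_\ell(x)|^2 .
\end{equation}
This proves (a). In case (b), \eqref{eq:SecondKind} shows that
$F(x)p_\ell(x)+q_\ell(x)=\int p_\ell(t)(t-x)^{-1}\dd\mu(t)$. By Bessel's
inequality, the sum in \eqref{eq:Green} is at most
$\int|t-x|^{-2}\dd\mu(t)=\Im F(x)/\Im z$, and (b) follows.
\end{proof}

The second lemma takes the place of de Branges' theorem.

\begin{lemma}\label{lem:Liouville}
Let $M$ be an entire $2\times2$ matrix function, real on $\bbR$, with
$M(0)=\Id$, $\det M=1$ and $\|M(z)\|\le e^{|z|}$. Let $\eta\in\bbC^+$ and
$\xi=\xi_\eta$. If $W(M(z)\xi)\ge0$ for every $z\in\bbC$, then
$M(z)=e^{zM'(0)}$ and $\xi$ is an eigenvector of $M'(0)$.
\end{lemma}

\begin{proof}
The vectors $\xi,\overline\xi$ form a basis, so
$M(z)\xi=\alpha(z)\xi+\beta(z)\overline\xi$ with $\alpha,\beta$ entire,
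$\alpha(0)=1$ and $\beta(0)=0$. Since
\[
0\le W(\alpha\xi+\beta\overline\xi)=(|\alpha|^2-|\beta|^2)\Im\eta,
\]
we have $|\beta|\le|\alpha|$. As $M(z)\xi\ne0$, it follows that $\alpha$ has no
zeros. Thus $\beta/\alpha$ is entire and bounded, and $\beta\equiv0$ by
Liouville's theorem.

Now $\alpha=e^g$ with $g$ entire, $g(0)=0$ and $\Re g(z)\le|z|$. By the
Borel-Carath\'eodory inequality, $g(z)=cz$ for some $c\in\bbC$. So
$M(z)\xi=e^{cz}\xi$, and since $M$ is real on $\bbR$, also
$M(z)\overline\xi=e^{\overline cz}\,\overline\xi$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Limit}]
We have $1=\det T_\ell(x_0)\le a_\ell\|v_\ell\|\|v_{\ell-1}\|$ for $\ell\ge1$,
and $a_\ell$ is bounded. So $v_\ell\not\to0$, and $\tau_n\to\infty$. The
functions $z\mapsto(F(x_0+z/\tau_n)+i)^{-1}$ are bounded by $1$ on $\bbC^+$ and
tend to $(\eta+i)^{-1}$ on the positive imaginary axis. By Vitali's theorem,
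\begin{equation}\label{eq:FLimit}
F(x_0+z/\tau_n)\to\eta\qquad(z\in\bbC^+).
\end{equation}

By \eqref{eq:Basic} and Montel's theorem, it suffices to show that every locally
uniform subsequential limit $M$ of $Q_n(z/\tau_n)$ equals $e^{-z\cJ G_\eta}$.
Let $\xi=\xi_\eta$. Then $W(M(z)\xi)\ge0$ for $\Im z\le0$ by Lemma
\ref{lem:Weyl}(a), and for $\Im z>0$ by Lemma \ref{lem:Weyl}(b) and
\eqref{eq:FLimit}. The other hypotheses of Lemma \ref{lem:Liouville} pass from
$Q_n(z/\tau_n)$ to $M$. Hence, with $G=\cJ M'(0)$, we have $M(z)=e^{-z\cJ G}$
and $G\xi=c\cJ\xi$ for some $c\in\bbC$.

By \eqref{eq:Basic}, $G$ is a limit of the matrices
$\tau_n^{-1}\sum_{\ell<n}H_\ell$, so it is real and symmetric with trace $1$.
Also
\[
G_{11}\eta^2-2G_{12}\eta+G_{22}=\xi^{\tp}G\xi=c\,\xi^{\tp}\cJ\xi=0 .
\]
The imaginary part of this equation gives $G_{12}=G_{11}\Re\eta$, and the real
part then gives $G_{22}=G_{11}|\eta|^2$. So $G=G_\eta$.
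\end{proof}

\section{Proof of Theorems \ref{thm:Compactness} and \ref{thm:Sine}}

Both proofs pass from matrices to kernels in the same way as \cite{Breuer}. The
Christoffel-Darboux formula \cite[Theorem 3.10.4]{SimonSz} says that
$(x-y)K_n(x,y)=\det(T_n(x)\delta_1,T_n(y)\delta_1)$. Multiplying both columns by
$T_n(x_0)^{-1}$, we get
\[
\frac1nK_n\Big(x_0+\frac an,x_0+\frac bn\Big)
=\frac{\det\big(Q_n(a/n)\delta_1,Q_n(b/n)\delta_1\big)}{a-b}.
\]
So if $Q_n(a/n)\to N(a)$ locally uniformly along some sequence of $n$, then
along that sequence
\begin{equation}\label{eq:Kernel}
\frac1nK_n\Big(x_0+\frac an,x_0+\frac bn\Big)\to
\frac{\det\big(N(a)\delta_1,N(b)\delta_1\big)}{a-b}
\end{equation}
locally uniformly on $\bbC^2$. Indeed, the convergence is uniform for $|b|\le R$
and $|a|=R+1$. Both sides are entire in $a$, so the maximum principle extends it
to $|a|\le R+1$.

The first proof is the usual weak compactness argument for canonical systems
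(compare \cite[Chapter 5]{RemlingBook}).

\begin{proof}[Proof of Theorem \ref{thm:Compactness}]
Let $C=\sup_\ell\|v_\ell\|^2$. The functions $H^{(n)}(t)=H_{\lfloor tn\rfloor}$
are real, nonnegative definite and bounded by $C$. So a subsequence $H^{(n_k)}$
converges weak-$*$ in $L^\infty[0,1]$ to a function $H$ with the same properties
a.e.

Let $Y_n(t,a)$ be the piecewise linear function of $t$ that equals $Q_\ell(a/n)$
at $t=\ell/n$. Since $v_\ell^{\tp}\cJ v_\ell=0$, we have $(\cJ H_\ell)^2=0$, and
so \eqref{eq:Difference} gives the exact equation
\begin{equation}\label{eq:Integral}
Y_n(t,a)=\Id-a\int_0^t\cJ H^{(n)}(s)Y_n(s,a)\,\dd s .
\end{equation}
By \eqref{eq:Basic}, $\|Y_n(t,a)\|\le e^{C|a|}$. Hence the $Y_n$ are
equicontinuous on compact subsets of $[0,1]\times\bbC$, in $t$ by
\eqref{eq:Integral} and in $a$ by Cauchy's estimates.

Let $Y$ be a locally uniform limit of a subsequence of $Y_{n_k}$. Writing
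$H^{(n)}Y_n-HY=H^{(n)}(Y_n-Y)+(H^{(n)}-H)Y$, we see that $Y$ satisfies
\eqref{eq:Integral} with $H$ in place of $H^{(n)}$. By Gronwall's inequality,
the only solution of that equation is $\widetilde Q_a(t)$. The Arzel\`a-Ascoli
theorem now gives $Y_{n_k}(t,a)\to\widetilde Q_a(t)$ locally uniformly. By
equicontinuity, the same holds for
$Q_{\lfloor tn_k\rfloor}(a/n_k)=Y_{n_k}(\lfloor tn_k\rfloor/n_k,a)$. The limit
of the kernel is \eqref{eq:Kernel}, and the appendix matches it with the de
Branges kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sine}]
(i)$\Rightarrow$(iii). Take $a=b=0$.

\smallskip
(iii)$\Rightarrow$(ii). Differentiating the limit in Theorem \ref{thm:Limit} at
$z=0$ gives $\tau_n^{-1}\sum_{\ell<n}H_\ell\to G_\eta$. The upper left entry
reads $K_n(x_0,x_0)/\tau_n\to(1+|\eta|^2)^{-1}$. By (iii),
\[
\frac{\tau_n}{n}\to\kappa:=\frac{(1+|\eta|^2)\rho}{w(x_0)},
\qquad\text{and}\qquad \kappa G_\eta=H .
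\]
Hence $\max_{m\le n}|\tau_m-\kappa m|=o(n)$, so
$\tau_{\lfloor tn\rfloor}/n\to\kappa t$ uniformly on $[0,1]$. It therefore
suffices to show that, for each $R$,
\begin{equation}\label{eq:Uniform}
\max_{0\le m\le n}\ \sup_{|a|\le R}
\big\|Q_m(a/n)-e^{-(a\tau_m/n)\cJ G_\eta}\big\|\to0 .
\end{equation}
The points $z=a\tau_m/n$ lie in a fixed disc, and $Q_m(a/n)=Q_m(z/\tau_m)$ for
$m\ge1$. Given $\varepsilon>0$, Theorem \ref{thm:Limit} thus provides an $m_0$
such that the norm in \eqref{eq:Uniform} is below $\varepsilon$ whenever
$m_0\le m\le n$. For each of the finitely many $m<m_0$, both matrices tend to
$\Id$ uniformly in $|a|\le R$. This proves \eqref{eq:Uniform}.

\smallskip
(ii)$\Rightarrow$(i). The matrix $A=-\cJ H$ has trace $0$, and by \eqref{eq:Eta}
its determinant is $(\rho\Im\eta/w(x_0))^2=\pi^2\rho^2$. So
\[
\det e^{sA}=1,\qquad
e^{sA}=\cos(\pi\rho s)\,\Id+\frac{\sin(\pi\rho s)}{\pi\rho}A .
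\]
Since $A_{21}=-\rho/w(x_0)$,
\[
\det\big(e^{aA}\delta_1,e^{bA}\delta_1\big)
=\det\big(\delta_1,e^{(b-a)A}\delta_1\big)
=-\frac{\sin(\pi\rho(b-a))}{\pi w(x_0)} .
\]
Now \eqref{eq:Kernel} with $N(a)=e^{aA}$ is (i).
\end{proof}

\section{An example}

We justify Remark \ref{rem:Sign}. Take $a_\ell\equiv1$, $b_\ell\equiv0$ and
$x_0=2\cos\theta$ with $0<\theta<\pi$. Then $\mu$ is the semicircle law,
$w(x_0)=\pi^{-1}\sin\theta$, $\eta=-\cos\theta+i\sin\theta$, and
\[
p_\ell(x_0)=\frac{\sin((\ell+1)\theta)}{\sin\theta},\qquad
q_\ell(x_0)=\frac{\sin(\ell\theta)}{\sin\theta}.
\]
Averaging gives
\begin{equation}\label{eq:Free}
\lim_{n\to\infty}\frac1n\sum_{\ell=0}^{n-1}H_\ell
=\frac1{2\sin^2\theta}
\begin{pmatrix}1&-\cos\theta\\-\cos\theta&1\end{pmatrix}.
\end{equation}
Thus (iii), and hence (i), holds with $\rho=(2\pi\sin\theta)^{-1}$. If (ii)
holds with any constant matrix $H$, then setting $t=1$ and differentiating at
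$a=0$ shows that $H$ is the matrix \eqref{eq:Free}. Its off-diagonal entry is
$+\rho\Re\eta/w(x_0)$, in agreement with \eqref{eq:H}. The opposite sign fails
whenever $x_0\ne0$.

\section{Appendix: The de Branges kernel}

In the setting of Theorem \ref{thm:Compactness}, let
$u(z)=\widetilde Q_z(1)\delta_1$. This function is entire, real on $\bbR$ and
nowhere zero. The de Branges space of \eqref{eq:Canonical} is by definition that
of $E=u_1+iu_2$. Passing to the limit in \eqref{eq:Green} gives $W(u(z))\le0$
for $z\in\bbC^+$. Since
\[
|E(z)|^2=\|u(z)\|^2-2W(u(z)),\qquad
|E(\overline z)|^2=\|u(z)\|^2+2W(u(z)),
\]
we have $E(z)\ne0$ and $|E(z)|\ge|E(\overline z)|$ on $\bbC^+$, so $E$ is a
Hermite-Biehler function. In the normalization of \cite{Breuer}, the reproducing
kernel of its de Branges space is (see \cite{debranges})
\[
K_E(z,\zeta)=\frac{\overline{E(z)}E(\zeta)
-E(\overline z)\overline{E(\overline\zeta)}}{2i(\overline z-\zeta)} .
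\]
Substituting $\overline{E(z)}=u_1(\overline z)-iu_2(\overline z)$ and
$\overline{E(\overline\zeta)}=u_1(\zeta)-iu_2(\zeta)$, the numerator becomes
$2i\det(u(\overline z),u(\zeta))$. Hence
$K_E(z,\zeta)=K_H(\overline z,\zeta)$, as claimed.

\end{document}
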